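# A short proof of the sharp comparison between $J$ and $d_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas, George and Smith found the optimal constants comparing Aubin's functional $J$ with the distance $d_1$ for invariant potentials on toric Kähler manifolds. We give a short proof, directly from the definition of $d_1$, by dilating a path of potentials and taking plurisubharmonic envelopes. The proof uses no symmetry, so the inequalities hold on every compact Kähler manifold, as those authors conjectured. The lower bound holds with no additive constant.

## 1. Statement and context

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$ and volume $V=\int_X\omega^n$. Write
$$\omega_u=\omega+i\partial\bar\partial u,\qquad \mathrm{MA}(u)=V^{-1}\omega_u^n,\qquad \mu=\mathrm{MA}(0),$$
$$I(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad J(u)=\int_Xu\,d\mu-I(u).$$
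Let $\mathcal H=\{u\in C^\infty(X):\omega_u>0\}$ and $\mathcal H_0=\mathcal H\cap I^{-1}(0)$. Along a smooth path $(u_s)_{0\le s\le1}$ in $\mathcal H$, Stokes' theorem gives
$$\frac{d}{ds}I(u_s)=\int_X\dot u_s\,\mathrm{MA}(u_s).\tag{1}$$
The length of the path is $\int_0^1\int_X|\dot u_s|\,\mathrm{MA}(u_s)\,ds$. The distance $d_1(u,v)$ is the infimum of the lengths of paths from $u$ to $v$. Put
$$c_n=\frac2{n+1}\Big(\frac n{n+1}\Big)^n .$$

**Theorem 1.**

(a) *There is a constant $D=D(X,\omega)$ such that*
$$c_n\,J(u)\le d_1(0,u)\le 2J(u)+D\qquad\text{for all }u\in\mathcal H_0 .$$

(b) *On every toric Kähler manifold both coefficients are sharp, already among torus-invariant potentials: $c_n$ cannot be increased and $2$ cannot be decreased, whatever additive constants are allowed. They are also sharp on $\mathcal H_0$ whenever $[\omega]$ is a multiple of a rational class.*

### Previous results

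Darvas [Da15] proved a comparison of this kind on every compact Kähler manifold, with upper coefficient $2$ and an exponentially small lower coefficient. The constant $c_n$ appears in an analogous inequality for test configurations, due to Boucksom, Hisamoto and Jonsson [BHJ, Theorem 7.9].

The main theorem of Darvas, George and Smith [DGS, Theorem 1.1] is the inequality
$$c_nJ(u)-D\le d_1(0,u)\le2J(u)+D$$
for torus-invariant $u\in\mathcal H_0$ on a toric manifold, with examples showing that the coefficients are sharp. Bachhuber, Benda, Christophel and Darvas [BBCD] use the same proof and show sharpness on every toric manifold.

In [DGS] the inequality is conjectured for all compact Kähler manifolds, and its limiting form along geodesic rays is proved. The 2026 survey [Da26, Section 3] still lists the sharp constant as conjectural outside the toric setting.

The proof in [DGS] and [BBCD] is the only one I know of. It has three stages.

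1. The moment map and the Legendre transform are used to compute $d_1$ and $I$ in terms of a convex function $\phi$ on the moment polytope.
2. An argument of Zhou and Zhu [ZZ] shows that $J=-\inf\phi+O(1)$.
3. An inequality for convex functions is proved by comparing volumes of sublevel sets, making two layer-cake estimates, and optimizing over an auxiliary ratio.

### What is new

All three stages are replaced by one estimate, Proposition 2 below. It uses no toric geometry, geodesics, regularity theory or formula for $d_1$. Its only inputs besides (1) are three textbook properties of the Monge–Ampère operator on bounded functions, none of which involves $J$, $d_1$ or a dimensional constant. The constant $c_n$ arises as the maximum of $2t^n(1-t)$ on $[0,1]$.

The conclusion is also stronger. Part (a) needs neither a torus action nor an additive constant in the lower bound. One explicit family of potentials gives all of (b). I do not claim that $c_n$ is optimal on each individual manifold outside the cases listed in (b).

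Sections 2–4 prove Theorem 1 without using any result of [DGS]. Section 5 gives short proofs of the other two theorems of that paper.

## 2. Three standard facts

For bounded $\omega$-plurisubharmonic ($\omega$-psh) functions, $\mathrm{MA}$ and $I$ are defined by the formulas above, using Bedford–Taylor products [BT, GZ]. For $f\in C^\infty(X)$, let $P(f)$ be the largest $\omega$-psh function below $f$. It is bounded, since $\min f\le P(f)\le f$. Let $\varphi,\psi$ be bounded $\omega$-psh functions.

**(A) Concavity.** $I(\varphi)-I(\psi)\le\int_X(\varphi-\psi)\,\mathrm{MA}(\psi)$.

**(B) Balayage.** The measure $\mathrm{MA}(P(f))$ is carried by the set $\{P(f)=f\}$.

**(C) Contact.** If $\varphi\le\psi$, then $\mathrm{MA}(\varphi)\le\mathrm{MA}(\psi)$ on the set $\{\varphi=\psi\}$.

We recall the reasons. In (A), the left side is the average of the numbers $V^{-1}\int_X(\varphi-\psi)\,\omega_\varphi^j\wedge\omega_\psi^{n-j}$ for $0\le j\le n$. Integration by parts shows that these are nonincreasing in $j$.

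Fact (B) is the Perron argument of [BT, Corollary 9.2]; see [DDL23, Chapter 2] for the statement on compact manifolds.

For (C), the function $\max(\varphi+\varepsilon,\psi)$ has the same Monge–Ampère measure as $\varphi$ on $\{\varphi+\varepsilon>\psi\}$, a set containing $\{\varphi=\psi\}$. It tends uniformly to $\psi$ as $\varepsilon\to0$, so its Monge–Ampère measure tends weakly to $\mathrm{MA}(\psi)$.

## 3. Proof of the inequalities

**Proposition 2.** *Let $u\in\mathcal H_0$, $v\in\mathcal H$ and $0<t<1$ satisfy $\omega_u\ge t\,\omega_v$. Then*
$$d_1(0,u)\ge 2t^n\big(J(u)-tJ(v)\big).$$

*Proof.* Let $(u_s)$ be a smooth path in $\mathcal H$ from $u_0=0$ to $u_1=u$, of length $\ell$. Dilate it by $1/t$ and take envelopes:
$$f_s=v+\frac{u_s-u}{t},\qquad \varphi_s=P(f_s).$$

*Step 1: the measures.* The function $\psi_s=u+t(\varphi_s-v)$ satisfies
$$\omega_{\psi_s}=(\omega_u-t\omega_v)+t\omega_{\varphi_s},$$
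and both terms on the right are nonnegative. Hence $\psi_s$ is $\omega$-psh and $t^n\mathrm{MA}(\varphi_s)\le\mathrm{MA}(\psi_s)$. Also $\psi_s\le u_s$, with equality on $\{\varphi_s=f_s\}$. By (C), $\mathrm{MA}(\psi_s)\le\mathrm{MA}(u_s)$ on this set, and by (B) the set carries $\mathrm{MA}(\varphi_s)$. Therefore
$$t^n\,\mathrm{MA}(\varphi_s)\le\mathrm{MA}(u_s).\tag{2}$$

*Step 2: the energy.* Write $x_+=\max(x,0)$. For $s<r$ we apply (A), then (B) together with $\varphi_r\le f_r$, and then (2):
$$\begin{aligned}
I(\varphi_r)-I(\varphi_s)&\le\int_X(\varphi_r-\varphi_s)\,\mathrm{MA}(\varphi_s)\\
&\le\int_X(f_r-f_s)\,\mathrm{MA}(\varphi_s)\\
&\le t^{-n-1}\int_X(u_r-u_s)_+\,\mathrm{MA}(u_s).
\end{aligned}$$
Sum over a partition of $[0,1]$ and let the mesh tend to zero. Since $u_r-u_s=(r-s)\dot u_s+O((r-s)^2)$ uniformly, we get
$$t^{n+1}\big(I(\varphi_1)-I(\varphi_0)\big)\le\int_0^1\!\!\int_X(\dot u_s)_+\,\mathrm{MA}(u_s)\,ds=\frac\ell2 .\tag{3}$$
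The last equality follows from $2x_+=|x|+x$, from (1), and from $I(u)=I(0)=0$.

*Step 3: the endpoints.* We have $\varphi_1=v$ and $\varphi_0\le v-u/t$. By (A) with $\psi=0$,
$$I(\varphi_0)\le\int_X\Big(v-\frac ut\Big)\,d\mu=I(v)+J(v)-\frac{J(u)}t .$$
Substituting into (3) gives $\ell\ge2t^n(J(u)-tJ(v))$. ∎

Envelopes of the form $P(b\varphi-(b-1)\psi)$, and the contact argument of Step 1, were used by Darvas, Di Nezza and Lu [DDL21, DDL23]. Step 2 is a one-sided form of the Berman–Boucksom formula for the derivative of $I\circ P$ [BB], obtained from (A) and (B) as in [LN]. The new idea is to apply these tools to a dilated path.

*Proof of Theorem 1(a).* Proposition 2 with $v=u$ gives
$$d_1(0,u)\ge2t^n(1-t)\,J(u).$$
Taking $t=n/(n+1)$ proves the lower bound.

The upper bound follows by the usual argument (compare [Da15]). By (1), the straight segment between two potentials $v\le v'$ in $\mathcal H$ has length $I(v')-I(v)$. The triangle inequality then gives, for $u\in\mathcal H_0$,
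$$d_1(0,u)\le-2I(v)\qquad\text{whenever }v\in\mathcal H\text{ and }v\le\min(0,u).\tag{4}$$
Since $I(u)=0$, we have $\sup u\ge0$. So we may take $v=u-\sup u$, which gives $d_1(0,u)\le2\sup u$. Finally, $\operatorname{tr}_\omega(i\partial\bar\partial u)\ge-n$, so Green's formula gives
$$\sup u\le\int_Xu\,d\mu+C=J(u)+C,$$
with $C=C(X,\omega)$. ∎

## 4. Sharpness

*Proof of Theorem 1(b).* In both cases there are an open set $U\subset X$ of full measure and a smooth function $\rho:U\to[0,\infty)$, with compact sublevel sets, such that $\omega=i\partial\bar\partial\rho$ on $U$.

- In the toric case take $U=(\mathbb C^*)^n$. There $\omega$ has a potential that is a smooth strictly convex function of $(\log|z_1|,\dots,\log|z_n|)$. Subtract its tangent affine function at the origin to obtain $\rho$. All the potentials constructed below are then torus-invariant.
- In the rational case, $\omega$ is a positive multiple of the curvature of a Hermitian line bundle with a nonzero holomorphic section $\sigma$. Normalize so that $|\sigma|\le1$. Take $U=\{\sigma\ne0\}$, and let $\rho$ be the appropriate multiple of $-\log|\sigma|^2$.

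**The family.** Fix a smooth convex function $\chi$ with $\chi(x)=x_+$ for $|x|\ge1$, so that $0\le\chi'\le1$. For $T\ge1$ put $w_T=\chi(T-\rho)-T$ on $U$, and $w_T=-T$ elsewhere. This is a smoothing of $\max(-\rho,-T)$. It is smooth on $X$ and satisfies $-T\le w_T\le0$. Moreover
$$\omega_{w_T}=(1-\chi')\,\omega+\chi''\,i\partial\rho\wedge\bar\partial\rho\ge0,$$
where $\chi'$ and $\chi''$ are evaluated at $T-\rho$. This form vanishes where $w_T>1-T$.

For $0\le a<1$ we have $\omega_{aw_T}=(1-a)\omega+a\,\omega_{w_T}$, so $aw_T\in\mathcal H$. The measure $\mathrm{MA}(aw_T)-(1-a)^n\mu$ is nonnegative, has mass $1-(1-a)^n$, and is carried by $\{-T\le w_T\le1-T\}$. Also $\int_Xw_T\,d\mu=o(T)$ as $T\to\infty$, by dominated convergence. Hence, uniformly in $a$,
$$\int_Xw_T\,\mathrm{MA}(aw_T)=-\big(1-(1-a)^n\big)T+o(T).$$
Integrating in $a$ and using (1), we get, again uniformly,
$$I(aw_T)=-e(a)\,T+o(T),\qquad\text{where}\quad e(a)=a-\frac{1-(1-a)^{n+1}}{n+1}.\tag{5}$$

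Now fix $a\in(0,1)$ and set
$$b_T=-I(aw_T)/T\in[0,a],\qquad u_T=aw_T+b_TT\in\mathcal H_0 .$$
By (5), $b_T\to e(a)>0$ and $J(u_T)=e(a)T+o(T)\to\infty$. Additive constants are therefore irrelevant along this family.

**The coefficient $2$.** Since $\omega_{u_T}\ge(1-a)\omega$, Proposition 2 with $v=0$ and $t=1-a$ gives
$$d_1(0,u_T)\ge2(1-a)^nJ(u_T).$$
As $a$ can be arbitrarily small, $2$ cannot be decreased.

**The coefficient $c_n$.** The potential $v=(a-b_T)w_T\in\mathcal H$ satisfies $v\le0$ and $u_T-v=b_T(w_T+T)\ge0$. By (4) and (5),
$$\limsup_{T\to\infty}\frac{d_1(0,u_T)}{J(u_T)}\le\frac{2\,e\big(a-e(a)\big)}{e(a)} .$$
We have $e(1)=\frac n{n+1}$ and $e\big(\frac1{n+1}\big)=\frac1{n+1}\big(\frac n{n+1}\big)^{n+1}$. So the right side tends to $c_n$ as $a\to1$, and $c_n$ cannot be increased. ∎

Truncations such as $\max(-\rho,-T)$ appear in [Da17]. The link between extremal rays and currents supported on pluripolar sets, such as divisors, is due to [BBCD].

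## 5. The convex and radial inequalities

This section is not needed for Theorem 1. It recovers Theorems 1.2 and 1.3 of [DGS].

### Convex functions

The following argument is the Euclidean model of Proposition 2.

**Proposition 3** ([DGS]; sharpness on every domain is from [BBCD]). *Let $\Omega\subset\mathbb R^n$ be a bounded open convex set, with Lebesgue measure $\lambda$ normalized by $\lambda(\Omega)=1$. If $\phi\in L^1(\Omega)$ is convex and has mean zero, then*
$$-c_n\inf\phi\le\int_\Omega|\phi|\,d\lambda\le-2\inf\phi .$$
*Both constants are sharp.*

*Proof.* We have $\int|\phi|=2\int(-\phi)_+$, which gives the upper bound. For $y\in\Omega$ and $t=n/(n+1)$, integrate over the subset $(1-t)y+t\Omega$ of $\Omega$ and use convexity:
$$\int_\Omega(-\phi)_+\,d\lambda\ \ge\ -t^n\int_\Omega\phi\big((1-t)y+tx\big)\,d\lambda(x)\ \ge\ -t^n(1-t)\,\phi(y).$$
Taking the supremum over $y$ gives the lower bound.

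For sharpness, assume $0\in\Omega$ and let $g$ be the gauge of $\Omega$, so that $\lambda\{g<r\}=r^n$ for $0<r\le1$. The function $\phi=g-t$ has mean zero and infimum $-t$, and $\int|\phi|=2t^{n+1}/(n+1)=c_nt$. For the upper constant, subtract from $(g-r)_+$ its mean. The resulting function equals its negative infimum on a set of measure $r^n$, and we let $r\uparrow1$. ∎

### Finite energy potentials and rays

We use the following results from [Da15] and [DR, Section 5]. The $d_1$-completion of $\mathcal H$ is the finite energy space $\mathcal E^1$. The functionals $I$ and $J$ are $d_1$-continuous on it, and $d_1(u,v)=I(u)-I(v)$ when $v\le u$.

**Corollary 4.** *Theorem 1(a) holds for all $u\in\mathcal E^1$ with $I(u)=0$. Every geodesic ray $(r_\tau)_{\tau\ge0}$ in $\mathcal E^1\cap I^{-1}(0)$ with $r_0=0$ satisfies*
$$c_n\,J\{r_\tau\}\le d_1(0,r_1)\le2\,J\{r_\tau\},\qquad\text{where}\quad J\{r_\tau\}=\lim_{\tau\to\infty}\frac{J(r_\tau)}\tau .$$
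*These constants are sharp on the manifolds of Theorem 1(b).*

*Proof.* If $u_j\in\mathcal H$ tend to $u$, then so do the potentials $u_j-I(u_j)\in\mathcal H_0$, and the inequalities pass to the limit. Apply them to $r_\tau$, use $d_1(0,r_\tau)=\tau\,d_1(0,r_1)$, divide by $\tau$, and let $\tau\to\infty$.

For sharpness we use the ray construction of [Da17]. For every $\omega$-psh function $\psi\le0$ it gives a geodesic ray $(q_\tau)$ with
$$\max(\psi,-\tau)\le q_\tau\le0,\qquad I(q_\tau)=\tau\lim_{l\to\infty}\frac{I(\max(\psi,-l))}{l}.$$
Take $\psi=-a\rho$, extended by $-\infty$ off $U$. It is $\omega$-psh, being the decreasing limit of the $aw_T$.

Since $|\max(\psi,-aT)-aw_T|\le1$, we have $aw_T-1\le q_{aT}\le0$, and (5) gives $I(q_{aT})=-e(a)T$. It follows that $d_1(q_{aT},aw_T-1)=o(T)$ and $\int_Xq_{aT}\,d\mu=o(T)$. The normalized ray $r_\tau=q_\tau-I(q_\tau)$ therefore satisfies
$$d_1(0,r_{aT})=d_1(0,u_T)+o(T),\qquad J(r_{aT})=J(u_T)+o(T).$$
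Sharpness now follows from the two estimates at the end of Section 4. ∎
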